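\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\agaml}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\Sz}{\mathrm{Sz}}

\begin{document}

\title{Multiply Primitive Groups and Strongly Factorizable Transformation Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a permutation group of degree $n$, and let $2\le k<n$. We prove that $\langle G,t\rangle$ is strongly factorizable for every transformation $t$ of rank $k$ if and only if $G$ is $(k-1)$-primitive. This completes a classification by Ara\'ujo, Bentz and Cameron, in which two families of groups indexed by the Mersenne primes were left undecided. The main step is a theorem on cross-ratios of transversals to partitions of the projective line over $\gf(2^p)$, with $p$ prime. We also settle the open cases in characteristic $2$ of the corresponding problem for regular semigroups; in particular, all Suzuki groups have the $3$-universal transversal property. We close with some problems.
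\end{abstract}

\section{Introduction}

A monoid is \emph{strongly factorizable} if each of its elements is the product of an idempotent and a unit. We write $T_n$ for the monoid of all transformations of an $n$-element set $\Omega$, and $S_n$ for its group of units. The \emph{rank} of a transformation is the size of its image. A group $G\le S_n$ is \emph{$m$-primitive} if it is $m$-transitive and the pointwise stabiliser of $m-1$ points acts primitively on the other points.

Our main goal is to prove the following three theorems, of which the second and third are explicit forms of the new cases of the first.

\begin{theorem}\label{main}
Let $2\le k<n$ and $G\le S_n$. The following are equivalent:
\begin{enumerate}
\item $\langle G,t\rangle$ is strongly factorizable for every $t\in T_n$ of rank $k$;
\item $G$ is $(k-1)$-primitive.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rank4}
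Let $n\ge5$ and $G\le S_n$. Then $\langle G,t\rangle$ is strongly factorizable for every $t\in T_n$ of rank $4$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is $4$-transitive;
\item $G=M_{11}$ $(n=12)$;
\item $\psl(2,2^p)\le G\le\pgaml(2,2^p)$, with $2^p-1$ prime $(n=2^p+1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{rank3}
Let $n\ge4$ and $G\le S_n$. Then $\langle G,t\rangle$ is strongly factorizable for every $t\in T_n$ of rank $3$ if and only if one of the following holds:
\begin{enumerate}
\item $G$ is $3$-transitive;
\item $\psl(2,q)\le G\le\pgaml(2,q)$ $(n=q+1)$;
\item $G=\mathrm{Sp}(2d,2)$, with $d\ge3$, acting $2$-transitively $(n=2^{2d-1}\pm2^{d-1})$;
\item $G=2^d:\mathrm{Sp}(d,2)$, with $d\ge4$ even $(n=2^d)$;
\item $G$ is $\psl(2,11)$ $(n=11)$, $2^4:A_6$ $(n=16)$, $2^6:G_2(2)$ or $2^6:G_2(2)'$ $(n=64)$, $\mathrm{HS}$ $(n=176)$ or $\mathrm{Co}_3$ $(n=276)$;
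\item $\agl(1,2^p)\le G\le\agaml(1,2^p)$, with $2^p-1$ prime $(n=2^p)$.
\end{enumerate}
\end{theorem}

They are deduced from the next result, whose proof occupies most of the paper.

\begin{theorem}\label{cross}
Let $p$ be prime, and let $(P_1,P_2,P_3,P_4)$ be an ordered partition of the projective line over $\gf(2^p)$ into non-empty parts. Suppose that $2^p-1$ is prime, or that at most one part is a singleton. Then every element of $\gf(2^p)\setminus\{0,1\}$ is the cross-ratio of a quadruple in $P_1\times P_2\times P_3\times P_4$.
\end{theorem}

The second part of the paper concerns regular semigroups. A group has the \emph{$k$-universal transversal property} ($k$-ut) if each of its orbits on $k$-sets contains a transversal for every partition of $\Omega$ into $k$ parts. For $n\ge5$ and $1<k\le(n+1)/2$, this holds precisely when $\langle G,t\rangle$ is regular for all $t$ of rank $k$ \cite{ac}.

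\begin{theorem}\label{unordered}
Let $q=2^p$ with $p$ prime, and let $\psl(2,q)\le G\le\pgaml(2,q)$. The following are equivalent:
\begin{enumerate}
\item $G$ has the $4$-ut property;
\item the point stabiliser of $G$, which is $\agl(1,q)$ or $\agaml(1,q)$, has the $3$-ut property;
\item for all $c\in\gf(q)\setminus\{0,1\}$, the elements $c$ and $c+1$ generate the multiplicative group of $\gf(q)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{suzuki}
For every $q=2^{2m+1}\ge8$, the group $\Sz(q)$ of degree $q^2+1$, and hence each of its overgroups, has the $3$-ut property.
\end{theorem}

The question answered by Theorem~\ref{main} was raised and largely solved by Ara\'ujo, Bentz and Cameron \cite{abc}. They translated it into the \emph{ordered $k$-ut property}: for all distinct points $a_1,\ldots,a_k$ and every ordered partition $(P_1,\ldots,P_k)$ of $\Omega$, some $g\in G$ satisfies $a_ig\in P_i$ for all $i$. They showed that this property implies $(k-1)$-primitivity, and they determined the groups having it, except for those in Theorem~\ref{rank4}(c) and Theorem~\ref{rank3}(f). Within these two families only some groups with $p\le5$ were decided. Our contribution to Theorems~\ref{main}--\ref{rank3} is that every group in both families has the property. The theorems also depend on the classification of finite simple groups and on the results of \cite{abc}. The proof of Theorem~\ref{cross} needs neither, apart from the case $p=5$, where we quote one computation from \cite{abc}.

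The unordered property was studied by Ara\'ujo and Cameron \cite{ac}, whose Problem~2 asks about the Suzuki groups and about the groups between $\psl(2,q)$ and $\pgaml(2,q)$. The obstruction in Theorem~\ref{unordered}(c) goes back to that paper. The $4$-ut property was known for the groups of Theorem~\ref{unordered} with $q\le32$ and for $\pgaml(2,128)$ \cite{et}, and Theorem~\ref{suzuki} was known for $q=8$ (see \cite[Proposition~2.7]{abc}). We do not finish the unordered classification: the cases over fields of odd prime order remain open.

The paper is organised as follows. Section~\ref{two} proves Theorem~\ref{cross}. We show that the cross-ratios missed by a partition form a set closed under squaring. If this set is non-empty, then sumset estimates force the parts to be large, while a count of involutions prevents them from all being large. Section~\ref{three} deduces Theorems~\ref{main}--\ref{rank3}. Section~\ref{four} treats the unordered property, and Section~\ref{five} lists some problems.

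\section{The ordered $4$-ut property in characteristic $2$}\label{two}

In this section $p$ is prime, $q=2^p$, $F=\gf(q)$ and $\Omega=F\cup\{\infty\}$.

\subsection{Cross-ratios}

The group $\psl(2,q)=\pgl(2,q)$ is sharply $3$-transitive on $\Omega$. For distinct points $x_1,\ldots,x_4$, the \emph{cross-ratio} $[x_1,x_2,x_3,x_4]$ is the image of $x_4$ under the element taking $(x_1,x_2,x_3)$ to $(\infty,0,1)$. Cross-ratios lie in $F\setminus\{0,1\}$ and label the orbits on quadruples of distinct points. We have
\begin{equation}\label{e:cr}
[\infty,b,c,d]=\lambda\quad\Longleftrightarrow\quad d=(1+\lambda)b+\lambda c.
\end{equation}
An ordered partition $(P_1,P_2,P_3,P_4)$ of $\Omega$ \emph{omits} $\lambda\in F\setminus\{0,1\}$ if no quadruple in $P_1\times P_2\times P_3\times P_4$ has cross-ratio $\lambda$. If a partition omits some value, then so does every reordering of it.

\begin{lemma}\label{frob}
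A partition that omits $\lambda$ also omits $\lambda^2$, and hence omits all $p$ conjugates of $\lambda$.
\end{lemma}

\begin{proof}
Suppose that $\lambda^2$ is not omitted. After applying an element of $\psl(2,q)$ we have $(\infty,0,1,\lambda^2)\in P_1\times P_2\times P_3\times P_4$. Now
\[
[\lambda,0,1,\lambda^2]=[\infty,\lambda,1,\lambda^2]=[\infty,0,\lambda,\lambda^2]=[\infty,0,1,\lambda]=\lambda;
\]
for the first of these use the map $x\mapsto(1+\lambda)x/(x+\lambda)$, and for the others use (\ref{e:cr}). Whichever part contains the point $\lambda$, one of these four quadruples lies in $P_1\times P_2\times P_3\times P_4$.
\end{proof}

\subsection{Sumsets}

By a subspace of $F$ we mean a subspace over $\gf(2)$. For non-empty $X\subseteq F$, let $U_X$ be the subspace spanned by $X+X$; it is the least subspace having a coset that contains $X$. As $p$ is prime, the powers of any $\lambda\notin\{0,1\}$ span $F$. Therefore
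\begin{equation}\label{e:irr}
\lambda W\not\subseteq W\quad\text{for all $\lambda\notin\{0,1\}$ and all subspaces $W\ne0,F$.}
\end{equation}
Let $W^\perp$ be the annihilator of $W$ under the trace form, and put
$\widehat X(\xi)=\sum_{x\in X}(-1)^{\mathrm{Tr}(\xi x)}$. Then $\widehat{\lambda X}(\xi)=\widehat X(\lambda\xi)$ for $\lambda\ne0$, and Parseval's identity reads
\begin{equation}\label{e:pars}
\sum_{\xi\ne0}\widehat X(\xi)^2=|X|(q-|X|).
\end{equation}

\begin{lemma}\label{cut}
Let $\lambda\notin\{0,1\}$, let $W\ne0$ be a subspace of index $N$ in $F$, and let $X$ be a union of $r$ cosets of $W$, with $2\le r\le N-2$. Then at least $|W|$ elements $x\in X$ satisfy $\lambda x\notin X$.
\end{lemma}

\begin{proof}
Put $w=|W|$. If the statement fails, then the symmetric difference of $X$ and $\lambda X$ has fewer than $2w$ elements, so $|\widehat X(\xi)-\widehat X(\lambda\xi)|<2w$ for all $\xi$. The function $\widehat X/w$ vanishes outside $W^\perp$, and on $W^\perp$ its values are integers congruent to $r$ modulo $2$.

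Let $0\ne\xi\in W^\perp$. The elements $\lambda^j\xi$ span $F$, so there is a least $j\ge0$ with $\lambda^{j+1}\xi\notin W^\perp$. It follows that $\widehat X(\xi)=\cdots=\widehat X(\lambda^j\xi)$, and that this number has absolute value at most $w$. Now (\ref{e:pars}) gives $r(N-r)\le N-1$, which is false.
\end{proof}

We use two results on a sumset $S+T$ of non-empty subsets of an elementary abelian $2$-group $W$. Kneser's theorem \cite[Theorem~5.5]{tv} says that
\[
|S+T|\ge|S+H|+|T+H|-|H|,
\]
where $H$ is the group of translations preserving $S+T$. The second result is due to Even-Zohar; we write his parametrised bound as a piecewise linear function.

\begin{theorem}[{\cite[Theorem~1]{ez}}]\label{ez}
Let $S,T\subseteq W$ be non-empty, with $U_S=W$ and $|S|\le\frac34|W|$. Let $t\ge2$ be the largest integer with $|S|\le(t+1)2^{-t}|W|$. Put $u=2^{-t}|W|$ and $b_j=\sum_{i=0}^j\binom{t-1}{i}$, with $b_{-1}=0$. Let $h$ be the function on $[0,|W|]$ obtained by linear interpolation from the values
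\[
h(2ub_{j-1})=2ub_j\qquad(0\le j\le t).
\]
Then $|S+T|\ge h(|T|)$.
\end{theorem}

The choice of $t$ means that
\begin{equation}\label{e:t}
\tfrac12(t+2)u<|S|\le(t+1)u.
\end{equation}

\begin{lemma}\label{sums}
Let $S,T,T'\subseteq W$ be non-empty, with $U_S=W$ and $(S+T)\cap T'=\emptyset$. Put $m=\min(|T|,|T'|)$ and $\partial=|W|-|T|-|T'|$.
\begin{enumerate}
\item We have $\partial\ge\frac23|S|$.
\item If $|S|\le\frac34|W|$, and $t,u$ are as in Theorem~\ref{ez}, then
\[
\partial\ge2u+(t-2)\min(m,2u)\quad\text{and}\quad\partial\ge|S|-u.
\]
\item If in addition $m\ge|S|$, then $\partial\ge(t+2)u+\frac12(t-4)|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis is symmetric in $T$ and $T'$, so assume that $|T|=m$. Note that $\partial\ge|S+T|-m$.

(a) Take $H$ as in Kneser's theorem. If $S$ met at most two cosets of $H$, then $S+H$ would be a coset of a subspace. It would then equal $W$, giving $S+T=W$. So $S$ meets at least three cosets, and $\partial\ge|S+H|-|H|\ge\frac23|S+H|$.

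(b), (c) On $[2ub_{j-1},2ub_j]$ the slope of $h$ is $(t-1-j)/(j+1)$. If this is less than $1$, then $j\ge t-1-j$, so $b_{j-1}+b_j\ge2^{t-1}$, and $x+h(x)\ge|W|$ at the left end of the interval. But $m+h(m)\le|T'|+|S+T|\le|W|$. Hence $h(x)-x$ is non-decreasing on $[0,m]$, and $\partial\ge h(x)-x$ for all $x$ in this interval. We have
\[
h(x)-x=\begin{cases}
2u+(t-2)x&\text{if }0\le x\le2u,\\
(t+2)u+\frac12(t-4)x&\text{if }2u\le x\le2tu.
\end{cases}
\]
Taking $x=\min(m,2u)$ gives the first inequality in (b). Taking $x=|S|$ gives (c), by (\ref{e:t}). Finally, if $m\le u$ then $\partial\ge|S|-m\ge|S|-u$, and if $m\ge u$ then $\partial\ge tu\ge|S|-u$.
\end{proof}

\subsection{A lower bound on the sizes of the parts}\label{s:lower}

In this subsection $p\ge7$, and $(A,B,C,D)$ is a partition of $\Omega$ that omits some value, with parts of sizes
\[
\alpha\le\beta\le\gamma\le\delta,\qquad\beta\ge2.
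\]
We may assume that $\infty\in A$ and $0\in B$. Put $A^*=A\setminus\{\infty\}$ and
\[
\sigma=\alpha+\beta-1=q-\gamma-\delta,
\]
so that $|A^*|<\beta$ and $\sigma<2\beta$. By Lemma~\ref{frob}, there is a set $\Lambda$ of $p$ conjugate values, all omitted. For $\lambda\in\Lambda$ we always write $\mu=1+\lambda$. By (\ref{e:cr}),
\begin{equation}\label{e:trio}
(\mu B+\lambda C)\cap D=\emptyset\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
The inequality $\gamma\le\delta$ is not used in the next two lemmas, so in their proofs we may interchange $C$ and $D$. This replaces $\lambda$ by $\lambda^{-1}$, and the triple $(\mu B,\lambda C,D)$ by $\lambda^{-1}(\mu B,D,\lambda C)$.

\begin{lemma}\label{top}
Let $\lambda\in\Lambda$. If $\mu U_B+\lambda U_C\ne F$, then $\mu U_B=\lambda U_C$. Similarly, if $\mu U_B+U_D\ne F$, then $\mu U_B=U_D$.
\end{lemma}

\begin{proof}
It suffices to prove the first statement. Put $Z=\mu B+\lambda C$ and $V=U_Z=\mu U_B+\lambda U_C$. By (\ref{e:irr}), some linear map $f:F\to\gf(2)$ vanishes on $V$ but not on $\lambda V$. It is zero on $\mu B$, and has a constant value $\varepsilon$ on $\lambda C$ and on $Z$. The map $g(x)=f(\lambda x)$ is not constant on $Z$.

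If $z\in Z\cap C$ then $g(z)=\varepsilon$, and if $z\in Z\cap B$ then $g(z)=f(z)+f(\mu z)=\varepsilon$. As $Z\cap D=\emptyset$, the set $Z^*=\{z\in Z:g(z)\ne\varepsilon\}$ lies in $A^*$. Thus $|Z^*|<\min(\beta,\gamma)$.

If $g$ were constant on one of $\mu B$ and $\lambda C$, it would be non-constant on the other, and $Z^*$ would contain a translate of the first. So $g$ is constant on neither. Suppose that $\lambda C$ meets more than one coset of $\mu U_B$. Then there are $y,y'\in\lambda C$ in different cosets with $g(y)\ne g(y')$. The sets $\mu B+y$ and $\mu B+y'$ are disjoint, and for each $b\in B$ one of $\mu b+y$, $\mu b+y'$ lies in $Z^*$. This gives $|Z^*|\ge\beta$, a contradiction. Hence $\lambda U_C\subseteq\mu U_B$. The same argument, with $\mu B$ and $\lambda C$ exchanged, gives the reverse inclusion.
\end{proof}

Given $\lambda\in\Lambda$, call a coset of $\mu U_B$ \emph{mixed} if it meets both $\lambda C$ and $D$.

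\begin{lemma}\label{cosets}
Suppose that $U_B$ has index $N\ge2$ in $F$. For each $\lambda\in\Lambda$, one of the following holds:
\begin{enumerate}
\item $\mu U_B=\lambda U_C$ or $\mu U_B=U_D$;
\item $N=4$ and $U_B+\lambda U_B\ne F$;
\item $N=2$ and both cosets of $\mu U_B$ are mixed.
\end{enumerate}
Consequently $N=2$, and {\rm(c)} holds for at least five elements of $\Lambda$.
\end{lemma}

\begin{proof}
Put $W=\mu U_B$ and $w=|W|\ge\beta$. Since $0\in B$, we have $\mu B\subseteq W$, and so
\begin{equation}\label{e:loop}
x+W=\lambda x+W\qquad\text{for all }x\in B.
\end{equation}
Also $\lambda C\cap D=\emptyset$, by (\ref{e:trio}). Call the $\sigma$ elements of $F\setminus(\lambda C\cup D)$ \emph{gaps}. By Lemma~\ref{sums}(a), applied with $S=\mu B$ after a translation, a mixed coset contains at least $\frac23\beta$ gaps. As $\sigma<2\beta$, at most two cosets are mixed.

\smallskip
\emph{Case 1: at most one coset is mixed.} Suppose that each of $\lambda C$ and $D$ meets at least two cosets, so that $N\ge4$. Let $X=\lambda C+W$. If $x\in X$ and $\lambda x\notin X$, then $x\notin C$, and $x\notin B$ by (\ref{e:loop}); so $x\in A^*\cup(D\cap X)$. A mixed coset contains a translate of $\mu B$ disjoint from $D$, whence $|D\cap X|\le w-\beta$. Thus there are fewer than $w$ such elements $x$. By Lemma~\ref{cut}, $\lambda C$ meets at least $N-1$ cosets. By symmetry so does $D$, and then at least $N-2\ge2$ cosets are mixed, a contradiction. So $\lambda C$ or $D$ lies in a single coset, and Lemma~\ref{top} gives (a).

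\smallskip
\emph{Case 2: two cosets are mixed.} Let $M$ be their union. Fewer than $\frac23\beta$ gaps lie outside $M$, so every other coset meets exactly one of $\lambda C$ and $D$. Write $F\setminus M=X\cup Y$, where $X$ is the union of the cosets outside $M$ that meet $\lambda C$, and $Y$ is the union of those that meet $D$.

We claim that $\lambda X\cap Y=\emptyset$. Suppose that $x\in X$ and $\lambda x\in Y$. For $b\in B$, put $c=\lambda^{-1}(x+\mu b)$ and $d=\lambda x+\mu b$. Then $d=\mu^2b+\lambda^2c$. As $\lambda^2\in\Lambda$, we have $c\notin C$ or $d\notin D$. So one of $x+\mu b\in X$ and $\lambda x+\mu b\in Y$ is a gap. Varying $b$ produces $\beta$ gaps outside $M$, which is too many. This proves the claim.

Now consider
\[
L=\{x\in X:\lambda x\notin X\},\qquad L'=\{x\in F\setminus Y:\lambda x\in Y\}.
\]
By the claim, $\lambda L\subseteq M$ and $L'\subseteq M$; in particular $L\cap L'=\emptyset$. Neither set meets $B$, by (\ref{e:loop}). Moreover $L\cap D=\emptyset$ and $L'\cap C=\emptyset$. Therefore
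\[
|L|+|L'|\le|A^*|+|\lambda C\cap M|+|D\cap M|<\beta+2w-\tfrac43\beta<2w.
\]
Since multiplication by $\lambda$ is a bijection, $|L'|$ is also the number of $x\in Y$ with $\lambda x\notin Y$. By Lemma~\ref{cut}, one of $X$ and $Y$ contains at most one coset.

Suppose that it is $X$; the other case is the same, with $D$ in place of $\lambda C$. Then $\lambda C$ meets two or three cosets, and $W$ has index $2$ or $4$ respectively in $W+\lambda U_C$. By Lemma~\ref{top}, $W+\lambda U_C=F$. If $X=\emptyset$, we obtain (c). Otherwise $N=4$, and $X$ and $Y$ are single cosets. Then $\lambda X\cap Y=\emptyset$ implies that $\lambda W+W\ne F$, which is (b).

\smallskip
It remains to count. By (\ref{e:irr}), each of the two equations in (a) holds for at most one $\lambda$. In (b), $\lambda$ is the quotient of two of the three non-zero elements of $U_B^\perp$, so it belongs to one of three pairs $\{\nu,\nu^{-1}\}$. No such pair lies in $\Lambda$: a field automorphism inverting $\nu$ would have order $2$, whereas $p$ is odd. So (b) holds for at most three $\lambda\in\Lambda$. Since $p\ge7$, (c) holds for some $\lambda$. Hence $N=2$, (b) never holds, and (c) holds at least $p-2$ times.
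\end{proof}

\begin{prop}\label{lower}
We have $2\alpha+\beta\ge\frac7{16}q+2$.
\end{prop}

\begin{proof}
Suppose not, so that
\begin{equation}\label{e:small}
\sigma<\tfrac7{32}q+\tfrac12\beta.
\end{equation}
As $2\beta\le\gamma+\delta=q-\sigma$, this gives $\sigma<\frac38q$. Since $\beta\le q/3$ and $|U_B|\ge q/2$, we have $\beta\le\frac34|U_B|$. Let $t$ and $u$ be the parameters of Theorem~\ref{ez} for $S=\mu B$ and $W=\mu U_B$; they do not depend on $\lambda$.

If $U_B=F$, then Lemma~\ref{sums}(c), with $T=\lambda C$ and $T'=D$, gives
\[
\sigma\ge(t+2)u+\tfrac12(t-4)\beta,\qquad u=2^{-t}q.
\]
For $t=2,3,4$ the right-hand side is at least $\frac38q$. For $t=5$ it equals the right-hand side of (\ref{e:small}). For $t\ge6$ it exceeds $2\beta$, by (\ref{e:t}). All of these are impossible.

So $U_B$ has index $2$, and $u=2^{-t-1}q$. Take $\lambda\in\Lambda$ for which both cosets $R_1,R_2$ of $\mu U_B$ are mixed. Put
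\[
m_j=\min(|\lambda C\cap R_j|,|D\cap R_j|),\qquad\partial_j=|R_j\setminus(\lambda C\cup D)|,
\]
and $x=m_1+m_2$. Thus $\sigma=\partial_1+\partial_2$. We use Lemma~\ref{sums}(b) and (\ref{e:t}) to show that
\begin{equation}\label{e:x}
x<\beta\qquad\text{and}\qquad\sigma+2x<\tfrac{17}{32}q.
\end{equation}
\begin{itemize}
\item If $t=2$, then $\sigma\ge4u=q/2$, which is impossible.
\item If $t=3$, then $u=q/16$ and $\frac52u<\beta\le4u$, so $\sigma<\frac{11}2u$ by (\ref{e:small}). This forces $m_1,m_2<2u$, and hence $\sigma\ge4u+x$. So $x<\frac32u<\beta$ and $\sigma+2x<\frac{17}2u$, as required.
\item If $t\ge4$, then $\partial_j<2\beta-(\beta-u)\le(t+2)u\le2(t-1)u$, so again $m_1,m_2<2u$. Hence $4u+(t-2)x\le\sigma<2(t+1)u$. It follows that $x<3u<\beta$ and $\sigma+2x<(2t+8)u\le q/2$.
\end{itemize}

As $x<\min(\gamma,\delta)$, the minima $m_1,m_2$ are not both attained by $\lambda C$, nor both by $D$. So we may assume that $m_1=|\lambda C\cap R_1|$ and $m_2=|D\cap R_2|$. If $\xi$ is the non-zero element of $U_B^\perp$, then (\ref{e:x}) gives
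\[
|\widehat C(\lambda\xi/\mu)|+|\widehat D(\xi/\mu)|\ge(\gamma-2m_1)+(\delta-2m_2)=q-\sigma-2x>\tfrac{15}{32}q.
\]
By Lemma~\ref{cosets}, this holds for five values of $\lambda$. The maps $\lambda\mapsto\lambda\xi/\mu$ and $\lambda\mapsto\xi/\mu$ are injective, so (\ref{e:pars}) yields
\[
\tfrac12q^2\ge\gamma(q-\gamma)+\delta(q-\delta)>\tfrac52\left(\tfrac{15}{32}q\right)^2=\tfrac{1125}{2048}q^2,
\]
a contradiction.
\end{proof}

\subsection{An upper bound on the sizes of the parts}

So far one point has played the role of $\infty$. We now average over all choices of this point.

For $z\in\Omega$, let $I_z$ be the set of involutions of $\psl(2,q)$ fixing $z$. The set $I_\infty$ consists of the $q-1$ non-trivial translations, and each involution lies in exactly one $I_z$. Two distinct points are interchanged by exactly one element of $I_z$, for each $z$ different from both. The involutions interchanging $0$ and $\infty$ are the maps $y\mapsto c/y$. So, given two disjoint pairs of points, exactly one involution interchanges the points within each pair.

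For $X\subseteq\Omega$ and an involution $g$, let $\rho_X(g)$ be the number of $y\in X$ with $yg\in X\setminus\{y\}$. Let $\bar\rho_{X,z}$ be the mean of $\rho_X$ on $I_z$, and put
\[
V_z(X)=\sum_{g\in I_z}\bigl(\rho_X(g)-\bar\rho_{X,z}\bigr)^2.
\]

\begin{lemma}\label{variance}
If $|X|=x$, then
\[
\sum_{z\in\Omega}V_z(X)=\frac{2x(x-1)(q-x)(q+1-x)}{q-1}.
\]
\end{lemma}

\begin{proof}
By the remarks above, $(q-1)\bar\rho_{X,z}$ equals $x(x-1)$ if $z\notin X$, and $(x-1)(x-2)$ if $z\in X$. They also show that
\[
\sum_g\rho_X(g)^2=2(q-1)x(x-1)+x(x-1)(x-2)(x-3),
\]
the sum being over all involutions. Subtracting
\[
(q-1)\sum_z\bar\rho_{X,z}^{\,2}=\frac{(q+1-x)x^2(x-1)^2+x(x-1)^2(x-2)^2}{q-1}
\]
gives the result.
\end{proof}

The case $q=128$ needs a slightly sharper estimate than the others. Put $\eta=0.62$ if $q=128$, and $\eta=1$ otherwise.

\begin{lemma}\label{gauss}
Let $\tau\in F\setminus\{0,1\}$, and let $f,f'$ be real functions on $F^*$, each with sum zero. Then, in the Euclidean norm,
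\[
\frac1p\sum_{s=0}^{p-1}\sum_{y\in F^*}f(\tau^{2^s}y)f'(y)\le\eta\,\|f\|\,\|f'\|.
\]
\end{lemma}

\begin{proof}
For $\eta=1$ this is the Cauchy--Schwarz inequality. Let $q=128$. Expanding $f$ and $f'$ in characters of the cyclic group $F^*$ of prime order $127$, we see that it suffices to bound
\[
\phi(\zeta)=\Bigl|\sum_{s=0}^6\zeta^{2^s}\Bigr|^2
\]
by $(7\eta)^2=18.8356$ for each $127$th root of unity $\zeta\ne1$.

These roots form nine classes of size $14$ under squaring and inversion, and $\phi$ is constant on each class. By uniqueness of binary expansions, the congruence $2^a+2^b\equiv2^c+2^d\pmod{127}$, with exponents in $\{0,\ldots,6\}$, has only the $91$ solutions in which $\{a,b\}=\{c,d\}$. So the squares of the nine values of $\phi$ have sum $(127\cdot91-7^4)/14=654$. For $\zeta=e^{2\pi i/127}$ the sum of the seven terms is $3.5877\ldots+2.4170\ldots i$, so $18.7<\phi(\zeta)<18.8$. As $18.7^2>654/2$, this is the largest of the nine values.
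\end{proof}

For $0<x<q$, write $\theta(x)=x/(q-x)$.

\begin{prop}\label{upper}
Let $(P_1,P_2,P_3,P_4)$ be a partition of $\Omega$ that omits some value, and let $\Pi=\prod_{i=1}^4\theta(|P_i|)$. Then
\[
\Pi\le\frac{(3+8\eta)q+3}{3(q-1)(3q-1)}.
\]
\end{prop}

\begin{proof}
Put $x_i=|P_i|$ and $s_i=x_i(q-x_i)$. Let $\{i,j,k,l\}=\{1,2,3,4\}$ and $z\in P_i$, and choose coordinates with $z=\infty$. Write $\rho_j(y)$ for the value of $\rho_{P_j}$ at the translation by $y\in F^*$, and $f_j$ for $\rho_j$ minus its mean. Thus $\|f_j\|^2=V_z(P_j)$. Define $\rho_k$ and $f_k$ similarly.

Let $\lambda$ be omitted by $(P_i,P_j,P_k,P_l)$, and put $\mu=1+\lambda$ and $\tau=\lambda/\mu$. The set $\mu P_j+\lambda P_k$ has at most $q-x_l$ elements. By the Cauchy--Schwarz inequality, the equation $\mu b+\lambda c=\mu b'+\lambda c'$ therefore has at least $x_j^2x_k^2/(q-x_l)$ solutions with $b,b'\in P_j$ and $c,c'\in P_k$. Counting according to $y=c+c'$, the number of solutions is
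\[
x_jx_k+\sum_{y\ne0}\rho_j(\tau y)\rho_k(y)
=\frac{x_j^2x_k^2}{q}+\frac{s_js_k}{q(q-1)}+\sum_{y\ne0}f_j(\tau y)f_k(y).
\]
Hence
\[
\sum_{y\ne0}f_j(\tau y)f_k(y)\ge\frac{s_js_k}{q}\left(\frac{\Pi}{\theta(x_i)}-\frac1{q-1}\right).
\]
By Lemma~\ref{frob}, the same holds for each conjugate of $\tau$. Put $v_z(j)=qV_z(P_j)/s_j^2$. Lemma~\ref{gauss} gives
\[
\frac{\Pi}{\theta(x_i)}-\frac1{q-1}\le\eta\sqrt{v_z(j)v_z(k)}\le\frac\eta2\bigl(v_z(j)+v_z(k)\bigr).
\]
Sum over the three pairs $\{j,k\}$ not containing $i$, and then over all $z\in\Omega$. Since $\sum_ix_i/\theta(x_i)=3q-1$, Lemma~\ref{variance} yields
\[
3(3q-1)\Pi-\frac{3(q+1)}{q-1}\le\eta\sum_{j=1}^4\sum_{z\in\Omega}v_z(j)
=\frac{2\eta q}{q-1}\sum_{j=1}^4\Bigl(1-\frac1{x_j}\Bigr)\Bigl(1+\frac1{q-x_j}\Bigr).
\]
The last sum is at most $4$, because $q-x_j\ge x_{j+1}$ (subscripts modulo $4$). The result follows.
\end{proof}

\subsection{The proof of Theorem~\ref{cross}}

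Suppose that a partition satisfying the hypothesis omits some value. Reorder it as $(A,B,C,D)$, with sizes $\alpha\le\beta\le\gamma\le\delta$. We may assume that $\infty\in A$ and $0\in B$. Let $\lambda$ be omitted by this ordered partition.

If $\beta=1$, then $q-1$ is prime by hypothesis, so $\lambda$ generates $F^*=C\cup D$. But (\ref{e:cr}) gives $\lambda C\subseteq C$, which is impossible. So $\beta\ge2$.

\smallskip
\emph{The case $p\le5$.} If $p=2$, the two elements of $F\setminus\{0,1\}$ are conjugate, so by Lemma~\ref{frob} every value is omitted, which is absurd. If $p=3$, then $\gamma+\delta\ge5$. By the Cauchy--Davenport theorem in $F^*$, the cross-ratios $[\infty,0,c,d]=d/c$, with $c\in C$ and $d\in D$, take at least four of the six possible values. This contradicts Lemma~\ref{frob}. If $p=5$, that lemma shows that no element of $\pgaml(2,32)$ maps $(\infty,0,1,\lambda)$ into $A\times B\times C\times D$. However, $\pgaml(2,32)$ has the ordered $4$-ut property, by the computation reported after \cite[Proposition~2.6]{abc}.

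\smallskip
\emph{The case $p\ge11$.} Proposition~\ref{lower}, together with $\alpha\le\beta$ and $\alpha+3\beta\le q+1$, gives $\beta>\frac7{48}q>q/7$ and $\alpha>q/16$. Also $\delta>q/4$. So
\[
\Pi>\frac1{15}\cdot\frac16\cdot\frac16\cdot\frac13=\frac1{1620}>0.0006.
\]
For $q\ge2^{11}$, Proposition~\ref{upper} gives $\Pi<0.0006$, a contradiction.

\smallskip
\emph{The case $p=7$.} Proposition~\ref{upper} gives $\Pi<0.00701$. Proposition~\ref{lower} gives $\alpha\ge29-\beta/2$, and hence $20\le\beta\le40$. For a fixed sum $x+y<q$, the product
\[
\theta(x)\theta(y)=\frac{xy}{q(q-x-y)+xy}
\]
decreases as $x$ and $y$ move apart. Decrease $\gamma$ to $\beta$, and then $\alpha$ to $29-\beta/2$, each time increasing $\delta$ by the same amount. We obtain
\[
\Pi\ge\Phi(\beta):=\theta(29-\beta/2)\,\theta(\beta)^2\,\theta(100-3\beta/2).
\]
The second derivative of $\log\theta$ is the increasing function $\ell(x)=(q-x)^{-2}-x^{-2}$. So on $[20,40]$ we have
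\[
(\log\Phi)''\le\tfrac14\ell(19)+2\ell(40)+\tfrac94\ell(70)<0,
\]
and the minimum of $\Phi$ is attained at an end-point. But
\[
\Phi(20)=\frac{19}{109}\Bigl(\frac5{27}\Bigr)^2\frac{35}{29}>0.0072,\qquad
\Phi(40)=\frac9{119}\Bigl(\frac5{11}\Bigr)^3>0.0071.
\]
This contradiction completes the proof.\qed

\section{Strongly factorizable semigroups and multiple primitivity}\label{three}

We first collect the results that we take from \cite{abc}, where they appear as Lemma~3.1 and in Propositions~2.1, 2.2, 2.6 and~2.8.

\begin{prop}[\cite{abc}]\label{known}
Let $2\le k<n$ and $G\le S_n$.
\begin{enumerate}
\item The group $G$ has ordered $k$-ut if and only if $\langle G,t\rangle$ is strongly factorizable for every $t$ of rank $k$.
\item If $G$ has ordered $k$-ut, then it is $(k-1)$-primitive, and a point stabiliser has ordered $(k-1)$-ut on the remaining points.
\item Every $k$-transitive group has ordered $k$-ut, and every primitive group has ordered $2$-ut.
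\item The groups in Theorem~\ref{rank3}{\rm(a)--(e)} have ordered $3$-ut, and $M_{11}$ of degree $12$ has ordered $4$-ut.
\end{enumerate}
\end{prop}

For $q\equiv1\pmod4$, the list in \cite{abc} mentions only those groups in Theorem~\ref{rank3}(b) that lie in $\mathrm{P}\Sigma\mathrm{L}(2,q)$; the others are $3$-transitive. The next result supplies the two missing families.

\begin{prop}\label{mersenne}
If $2^p-1$ is prime, then every overgroup of $\psl(2,2^p)$ has ordered $4$-ut, and every overgroup of $\agl(1,2^p)$ has ordered $3$-ut.
\end{prop}

\begin{proof}
Quadruples with the same cross-ratio lie in the same orbit of $\psl(2,2^p)$, so Theorem~\ref{cross} says that this group has ordered $4$-ut. Its point stabiliser is $\agl(1,2^p)$, to which Proposition~\ref{known}(b) applies. Both properties pass to overgroups.
\end{proof}

The following is a routine consequence of the classification of the finite $2$-transitive groups \cite[Sections~7.3 and~7.4]{cam}.

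\begin{lemma}\label{list}
Let $3\le k<n$, and let $G\le S_n$ be $(k-1)$-primitive but not $k$-transitive. Then $G=A_n$ with $n=k+1$, or $k=3$ and $G$ is listed in Theorem~\ref{rank3}, or $k=4$ and $G$ is listed in Theorem~\ref{rank4}.
\end{lemma}

\begin{proof}
We use two obstructions. First, $G$ preserves no Steiner system $S(k-1,b,n)$ with $k-1<b<n$, since the blocks through $k-2$ points would partition the other points. Second, a soluble regular normal subgroup of a primitive group is elementary abelian. Thus $\agaml(1,q)$ is $2$-primitive, or $\pgaml(2,q)$ is $3$-primitive, only if $q-1$ is prime, and the same restriction holds for their subgroups. For $q\ge4$ this makes $q-1$ a Mersenne prime. We may assume that $G$ is not alternating.

Let $k=3$. An affine group of odd degree is excluded because the pairs $\{v,-v\}$ are blocks for the stabiliser of $0$. The first obstruction excludes the groups preserving an affine space of dimension at least $2$ over a field of order greater than $2$, or a projective space of dimension at least $2$. The second excludes the unitary, Suzuki and Ree groups, and the one-dimensional affine groups other than those in Theorem~\ref{rank3}(f). All remaining $2$-transitive groups appear in Theorem~\ref{rank3}.

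Let $k\ge4$. The systems $S(3,4,2^d)$, $S(3,6,22)$, $S(4,5,11)$, $S(4,7,23)$, $S(5,6,12)$ and $S(5,8,24)$ exclude the affine and Mathieu groups, other than $M_{11}$ of degree $12$ with $k=4$. Only groups with socle $\psl(2,q)$ remain, and for these $k=4$ and $q-1$ is prime.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}--\ref{rank3}]
The group $A_{k+1}$ has ordered $k$-ut. Indeed, an ordered $k$-partition of $k+1$ points has two transversals, which differ by a transposition, so one of them is the image of a given $k$-tuple under an even permutation. By Propositions~\ref{known} and~\ref{mersenne}, the groups listed in Theorems~\ref{rank4} and~\ref{rank3} have ordered $4$-ut and ordered $3$-ut respectively. Lemma~\ref{list} and Proposition~\ref{known}(c) now show that every $(k-1)$-primitive group has ordered $k$-ut.

Conversely, a group with ordered $k$-ut is $(k-1)$-primitive, and so for $k=3,4$ it occurs in the relevant list; note that $A_4=\psl(2,3)$ and $A_5=\psl(2,4)$. Proposition~\ref{known}(a) translates these statements into the three theorems.
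\end{proof}

\section{The unordered property}\label{four}

\subsection{Projective and affine groups}

\begin{proof}[Proof of Theorem~\ref{unordered}]
Let $F=\gf(q)$, and assume (a). Given a $3$-set $S\subseteq F$ and a $3$-partition of $F$, adjoin $\infty$ to $S$ and adjoin the part $\{\infty\}$ to the partition. Some $g\in G$ maps $S\cup\{\infty\}$ to a transversal. The stabiliser of a $4$-set in $\psl(2,q)$ is transitive on that set, since it induces all three double transpositions. So $g$ can be chosen to fix $\infty$, proving (b).

Suppose that (c) fails, so that $H=\langle c,c+1\rangle\ne F^*$ for some $c$. If $\{0,x,y\}$ is an image of $\{0,1,c\}$ under $\agaml(1,q)$, then $y/x$ or $x/y$ is conjugate to one of $c$, $c+1$ and $c/(c+1)$, and so lies in $H$. Hence no image of $\{0,1,c\}$ is a transversal for the partition $\{0\}$, $H$, $F^*\setminus H$. Thus (b) fails.

Finally assume (c). Each orbit on $4$-sets contains a set $\{\infty,0,1,c\}$. By Theorem~\ref{cross}, we need only consider partitions with at least two singletons, and we may take the parts to be $\{\infty\}$, $\{0\}$, $C$, $D$. By (c), there is $x\in C$ such that $cx$ or $(c+1)x$ lies in $D$. Both $\{\infty,0,x,cx\}$ and $\{\infty,0,x,(c+1)x\}$ belong to the given orbit, and one of them is a transversal. This proves (a).
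\end{proof}

\subsection{Suzuki groups}

The following criterion is an instance of Garland's method \cite{garland}, combined with the connection between spectral gaps and transversals found by Parzanchevski, Rosenthal and Tessler \cite{prt}. We give a direct proof. If $\mathcal O$ is a family of $3$-subsets of $\Omega$, the \emph{link} of $a\in\Omega$ is the graph on $\Omega\setminus\{a\}$ whose edges are the pairs $\{x,y\}$ with $\{a,x,y\}\in\mathcal O$.

\begin{lemma}\label{garland}
Suppose that every pair of points lies in exactly $d$ members of $\mathcal O$, and that the second largest eigenvalue of every link, counted with multiplicity, is less than $d/2$. Then $\mathcal O$ contains a transversal for every $3$-partition of $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal O$ contains no transversal for $\{P_1,P_2,P_3\}$. Let $n_i=|P_i|$, and let $t_{ij}$ be the number of members of $\mathcal O$ with two points in $P_i$ and one in $P_j$. Counting pairs in $P_i\times P_j$ gives
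\begin{equation}\label{e:pairs}
2(t_{ij}+t_{ji})=dn_in_j.
\end{equation}
Let $f$ take the values $0$, $1/n_2$, $-1/n_3$ on $P_1$, $P_2$, $P_3$. The link of $a\in P_1$ is $d$-regular, and $f$ has sum zero on its vertices. So the sum of $(f(x)-f(y))^2$ over its edges exceeds $\frac d2(1/n_2+1/n_3)$. No edge joins $P_2$ to $P_3$. Summing over $a\in P_1$ and dividing by $n_1^2$, we find that
\[
\frac{2t_{12}}{n_1^2n_2^2}+\frac{2t_{13}}{n_1^2n_3^2}>\frac d2\left(\frac1{n_1n_2}+\frac1{n_1n_3}\right).
\]
Add the corresponding inequalities for $P_2$ and $P_3$. By (\ref{e:pairs}), the two sides of the result are equal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suzuki}]
We use the following facts about $G=\Sz(q)$ \cite{suzuki}. It is $2$-transitive, its order is prime to $3$, and only the identity fixes three points. A point stabiliser is a Frobenius group $QK$, where the kernel $Q$ is regular on the other $q^2$ points and $|K|=q-1$. The complement $K$ acts regularly on the non-identity elements of $Q'$, and on those of $Q/Q'$.

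Let $\mathcal O$ be an orbit of $G$ on $3$-sets. The stabiliser of a $3$-set has order $2$ or $1$, so every pair lies in $d$ members of $\mathcal O$, where $d=3(q-1)$ or $6(q-1)$. (See \cite{zhang} for a full description of these orbits.) Each link is a Cayley graph of $Q$ whose connection set is a union of $K$-orbits. We bound the eigenvalues coming from the non-trivial irreducible representations of $Q$.

A non-trivial linear character has sum $q-1$ on the orbit $Q'\setminus\{1\}$, and sum $-1$ on every orbit outside $Q'$. The corresponding eigenvalue is therefore at most $q-1<d/2$.

Since $QK$ is a Frobenius group, $K$ permutes the non-linear irreducible characters of $Q$ in orbits of length $q-1$. Representations in the same orbit give the same eigenvalues, and each occurs at least twice in the regular representation. So an eigenvalue $\kappa$ arising from one of them has multiplicity at least $2(q-1)$. The square of the adjacency matrix has trace $q^2d$, whence
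\[
\kappa^2\le\frac{q^2d}{2(q-1)}<\frac{d^2}4,
\]
because $2q^2<3(q-1)^2$ for $q\ge8$. Lemma~\ref{garland} now applies.
\end{proof}

\section{Problems}\label{five}

Theorems~\ref{unordered} and~\ref{suzuki} leave the following part of the problem posed in \cite{ac}.

\begin{problem}
Let $q$ be an odd prime. Determine when $\psl(2,q)$ and $\pgl(2,q)$ have the $4$-ut property, and when the subgroup of index $2$ in $\agl(1,q)$ has the $3$-ut property.
\end{problem}

Theorem~\ref{main} has a uniform statement, but its proof goes through a list of groups.

\begin{problem}
Prove that $(k-1)$-primitivity implies the ordered $k$-ut property without using the classification of finite simple groups.
\end{problem}

Sublines over proper subfields, and subgroups of the multiplicative group, both give rise to partitions that omit a cross-ratio.

\begin{problem}
For an arbitrary finite field, describe the ordered $4$-partitions of the projective line that omit some cross-ratio.
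\end{problem}

\end{document}
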